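\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\N}{\nabla}
\newcommand{\gw}{\omega}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\bj}{\bar{j}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bl}{\bar{l}}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Generalized K\"ahler-Ricci flow on nondegenerate surfaces]{A short proof of global existence and weak convergence for generalized K\"ahler-Ricci flow on nondegenerate surfaces}
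\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Streets proved that generalized K\"ahler-Ricci flow on a compact nondegenerate generalized K\"ahler surface exists for all time and subconverges to a weak hyperK\"ahler structure. We give a short proof based on one Bochner formula and Gronwall's inequality. It needs no K\"ahler background metric, and so uses neither the classification of complex surfaces nor any existence theorem for K\"ahler metrics.
\end{abstract}


\maketitle

\section{Introduction}

A generalized K\"ahler structure on a manifold $M$ consists of a Riemannian metric $g$ and two orthogonal integrable complex structures $I, J$ whose fundamental forms obey
\begin{align*}
d^c_I \gw_I = H = - d^c_J \gw_J, \qquad dH = 0.
\end{align*}
Gates, Hull and Ro\v{c}ek \cite{GHR} found these equations while studying supersymmetry, and Gualtieri \cite{Gualtieri} placed them within generalized complex geometry. The structure is \emph{nondegenerate} if $[I,J]$ is everywhere invertible. Streets and Tian \cite{STGK} extended K\"ahler-Ricci flow to this geometry. Their \emph{generalized K\"ahler-Ricci flow} (GKRF) is the system
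\begin{gather} \label{GKRF}
\del_t g = - 2 \Rc + \tfrac{1}{2} H^2, \qquad \del_t H = \Delta_d H, \qquad
\del_t I = L_{\theta_I^{\sharp}} I, \qquad \del_t J = L_{\theta_J^{\sharp}} J,
\end{gather}
in which $H^2_{ij} = H_{ikl} H_j^{kl}$ and $\theta_I, \theta_J$ denote the Lee forms. Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Streets {\cite[Theorem 1.1]{SND}}] \label{main}
Let $(M^4, g_0, I, J)$ be a compact nondegenerate generalized K\"ahler manifold. Then GKRF starting from this structure exists on $[0,\infty)$. In the $I$-fixed gauge, every sequence of times tending to infinity has a subsequence along which the three forms $\gw_{K_i}(t)$ of the associated almost hyperK\"ahler structure converge to closed currents.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The gauge is described in \S \ref{flowsec}, and the forms $\gw_{K_i}$ in Definition \ref{tripledef}.
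\item The proof shows that two of the three forms converge in $L^2$ to explicit smooth forms, without passing to a subsequence.
\end{enumerate}
\end{rmk}

Global existence was extended to hyperK\"ahler backgrounds of any dimension by Apostolov and Streets \cite{AS}, and to K\"ahler Calabi-Yau backgrounds by Apostolov, Fu, Streets and Ustinovskiy \cite{AFSU}. Recently Streets \cite{SKahler} proved that pluriclosed flow converges smoothly on every compact K\"ahler manifold with $c_1 = 0$. That stronger result, which we do not reprove, uses Green's function estimates, the dilaton flow and Moser iteration.

All of these arguments start from a K\"ahler metric in the Aeppli class of the initial metric. In \cite{SND} it is supplied by the Enriques-Kodaira classification, the fact that K3 surfaces are K\"ahler, and a theorem of Buchdahl \cite{Buchdahl}. The later papers assume that the manifold is K\"ahler, so to deduce Theorem \ref{main} from them one still needs an existence theorem, such as \cite{Buchdahl} or \cite{CZ}. The arguments then use the decomposed pluriclosed flow of \cite{SBI}, and conclude with the general regularity theory of \cite{SBI, JS}.

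The proof below does without these results, and takes the initial metric as background. Let $\Box$ be the heat operator of the Chern Laplacian of $g_t$, and define $u$ and $f$ by
\begin{align} \label{fdef}
\Box f = u := \tr_{g_t} g_0, \qquad f|_{t=0} = 0.
\end{align}
It has been known since \cite{STreg} that the flow continues as long as $f$ and the torsion stay bounded. The torsion is controlled by the angle between $I$ and $J$, so the difficulty lies in bounding $f$. The role of the K\"ahler background in earlier work is to remove an error term coming from the background torsion. Our observation is that this term can be kept. On a surface it costs only a multiple of $u$, and $u$ is $\Box f$. We obtain a function $W \geq \del_t f$ with $\Box W \leq L \Box f$ for a constant $L$, whence
\begin{align*}
\del_t f \leq C + L f,
\end{align*}
and $f$ cannot blow up in finite time. A second simplification is to work in holomorphic Darboux coordinates. There the volume form and the torsion are explicit in the angle, and the evolution equation of the angle, obtained in \cite{SND} through several pages of tensor calculus, is just the trace of the flow equation.

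Several ingredients are taken from \cite{SND}: the function $\mu$ of the angle, its heat equation and gradient estimate, and the idea of estimating $\del_t f$ by adding to it $\brs{\del \mu}^2$ and the squared norm of a gauge-fixed potential $1$-form. That $1$-form goes back to \cite{SBI}. We prove everything we use from those two papers. The only results assumed are the construction of the flow \cite{STPCF, STGK}, the holomorphicity of the Poisson tensor \cite{AGG, Hitchin, Pontecorvo}, and the standard theory of linear scalar parabolic equations.

The paper is organized as follows. Notation, the flow and the Bochner formula occupy \S \ref{background}, and \S \ref{nondegsec} describes nondegenerate surfaces in Darboux coordinates. The torsion and the potential are estimated in \S \ref{estsec}. Theorem \ref{main} is deduced in \S \ref{proofsec}.

\section{Background} \label{background}

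\subsection{Notation and conventions}

Throughout, $M$ is compact and connected. For a skew endomorphism $A$ we put $\gw_A = g(A \cdot, \cdot)$. Types and complex coordinates refer to $I$ unless stated otherwise, and $\gw = \gw_I = \ii g_{i \bj} dz^i \wedge d\bar{z}^j$. The Chern connection $\N$ has Christoffel symbols, torsion and curvature
\begin{align*}
\Gamma_{ij}^m = g^{m \bl} \del_i g_{j \bl}, \qquad
T_{ij\bl} = g_{m \bl} T_{ij}^m = \del_i g_{j \bl} - \del_j g_{i \bl}, \qquad
R_{k \bl} = [\N_k, \N_{\bl}] = - \del_{\bl} \Gamma_k.
\end{align*}
We identify Hermitian forms with endomorphisms using $g$, and set
\begin{align*}
S = g^{k \bl} R_{k \bl}, \qquad
Q_{i \bj} = g^{k \bl} g^{m \bar{n}} T_{ik\bar{n}} \overline{T_{jl\bar{m}}} \geq 0, \qquad
\Delta = g^{k \bl} \N_k \N_{\bl}.
\end{align*}
The squared norm of a tensor is the sum of the squared moduli of its components in a $g$-unitary frame, and $\N s$ includes the derivatives of both types. In particular $\tr S = - \Delta \log \det g$ and $\tr Q = \brs{T}^2$.

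For a $(1,0)$-form $\eta$ let $\dv \eta = g^{k \bl} \del_{\bl} \eta_k$, so that $\dv \del = \Delta$ on functions. Skew-symmetrizing $\N_i \N_{\bl} \eta_k = \del_i \del_{\bl} \eta_k - \Gamma_{ik}^m \del_{\bl} \eta_m$ in $i,k$ and taking a trace gives
\begin{align} \label{commute}
\del_i \dv \eta - \Delta \eta_i = g^{k \bl} \left( \del_{\bl} (\del_i \eta_k - \del_k \eta_i) - T_{ik}^m \del_{\bl} \eta_m \right).
\end{align}

\subsection{Generalized K\"ahler-Ricci flow} \label{flowsec}

A Hermitian metric is \emph{pluriclosed} if $\del \delb \gw = 0$. After a constant rescaling of time, the \emph{pluriclosed flow} of \cite{STPCF} reads, in holomorphic coordinates,
\begin{align} \label{PCF}
\del_t g_{i \bj} = \del_{\bj} \gamma_i + \del_i \overline{\gamma_j} = - S_{i \bj} + Q_{i \bj}, \qquad
\gamma_i := \tfrac{1}{2} \del_i \log \det g - g^{k \bl} T_{ik\bl}.
\end{align}
To compare the two expressions, expand the first at a point where $g_{i \bj} = \delta_{ij}$. The result is
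\begin{align*}
\sum_k \left( g_{i \bk, k \bj} + g_{k \bj, i \bk} - g_{k \bk, i \bj} \right) - \sum_{k,l} g_{i \bl, k} \, g_{l \bj, \bk} + Q_{i \bj},
\end{align*}
and the first sum equals $\sum_k g_{i \bj, k \bk}$ because $\del \delb \gw = 0$. By \cite{STPCF}, every pluriclosed metric is the initial value of a unique short time solution through pluriclosed metrics.

GKRF is constructed from this flow as follows \cite{STGK}. Let $(g_0, I, J)$ be generalized K\"ahler, and suppose that the pluriclosed flows starting from $g_0$ on $(M,I)$ and on $(M,J)$ both exist on $[0,\tau)$. Pull each one back by the isotopy generated by its Lee vector field. The two families of metrics then coincide, and with the two pulled back complex structures they form generalized K\"ahler structures solving (\ref{GKRF}). Undoing the first isotopy puts the solution in the \emph{$I$-fixed gauge}. It becomes a family $(g_t, I, J_t)$ of generalized K\"ahler structures, where $g_t$ solves (\ref{PCF}) and $J_t = \phi_t^* J$ for an isotopy $\phi_t$ starting at the identity.

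We write $\Box = \del_t - \Delta$, on functions and on sections of Hermitian holomorphic bundles, and record the classical Bochner formula in its parabolic form.

\begin{lemma} \label{bochner}
Let $E$ be a holomorphic vector bundle with Hermitian metrics $h_t$ of Chern curvature $R^h$, and put $P = h^{-1} \del_t h + g^{k \bl} R^h_{k \bl}$. Every smooth time-dependent section $s$ satisfies
\begin{align*}
\Box \brs{s}^2 = - \brs{\N s}^2 + 2 \re \IP{\Box s, s} + \IP{Ps, s}.
\end{align*}
Along (\ref{PCF}), with the metrics induced by $g_t$, one has $P = Q$ on $T^{1,0}$ and $P = - Q^{\mathsf{T}} \leq 0$ on $\Lambda^{1,0}$. On a tensor product, $P$ is the sum of the contributions of the factors.
\end{lemma}

\begin{proof}
The Leibniz rule and $\N_{\bl} \N_k s = \N_k \N_{\bl} s - R^h_{k \bl} s$ give
\begin{align*}
\Delta \brs{s}^2 = \brs{\N s}^2 + 2 \re \IP{\Delta s, s} - \langle g^{k \bl} R^h_{k \bl} s, s \rangle.
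\end{align*}
Subtract this from $\del_t \brs{s}^2$. The remaining claims follow from (\ref{PCF}), since both terms of $P$ act as derivations on duals and tensor products.
\end{proof}

\section{Nondegenerate generalized K\"ahler surfaces} \label{nondegsec}

In this section $(M^4, g, I, J)$ is a nondegenerate generalized K\"ahler manifold. We recall its description by three symplectic forms (cf. \cite{AGG, Hitchin, AS}) and express it in coordinates.

\subsection{Linear algebraic structure}

The skew endomorphisms of $\mathbb{R}^4$ split into two commuting copies of the imaginary quaternions, corresponding to self-dual and anti-self-dual forms. The orthogonal complex structures are the unit elements of the two copies. Since $[I,J]$ is nowhere zero, $I$ and $J$ are linearly independent elements of the same copy, which is the self-dual one for the orientation of $I$.

\begin{defn} \label{tripledef}
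The \emph{angle function} is $p = - \frac{1}{4} \tr (IJ) \in (-1,1)$. We put
\begin{align*}
q = \sqrt{1 - p^2}, \qquad \mu = \log \frac{1+p}{1-p}, \qquad \text{so that} \quad dp = \tfrac{1}{2} q^2 d\mu.
\end{align*}
The \emph{associated almost hyperK\"ahler structure} is the quaternionic triple
\begin{align*}
K_1 = I, \qquad K_2 = q^{-1}(J - pI), \qquad K_0 = K_1 K_2 = q^{-1}(IJ + p \Id),
\end{align*}
or equivalently the triple of forms $\gw_{K_i}$.
\end{defn}

These are the formulas for $K_i$ in \cite{SND}. The angle is printed there with the opposite sign; ours is the sign for which the formulas define almost complex structures.

\subsection{Volume and torsion identities}

We use the following fact \cite{AGG, Hitchin, Pontecorvo}: on a generalized K\"ahler manifold, $\sigma = [I,J] g^{-1}$ is the real part of a holomorphic bivector field, both for $I$ and for $J$.

\begin{lemma} \label{triple}
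Define
\begin{align} \label{forms}
\Omega = q^{-1} \gw_{K_0}, \qquad \Phi = - q^{-1} \gw_{K_2}, \qquad \Psi = \gw + p \Phi.
\end{align}
Then $\Omega + \ii \Phi$ and $\Omega + \ii \Psi$ are nowhere vanishing holomorphic $2$-forms for $I$ and $J$ respectively. The forms $\Omega, \Phi, \Psi$ are closed, and their de Rham classes are linearly independent.
\end{lemma}

\begin{proof}
As $[I,J] = 2 q K_0$, the form $\Omega$ is a constant multiple of $\sigma^{-1}$. Hence $\Omega - \ii \Omega(I \cdot, \cdot)$ is $I$-holomorphic and $\Omega - \ii \Omega(J \cdot, \cdot)$ is $J$-holomorphic. These are the stated forms, since $K_0 I = K_2$ and $K_0 J = p K_2 - q I$. Holomorphic $2$-forms on a surface are closed. Finally, $\Omega, \Phi, \Psi$ are self-dual and pointwise independent, and an exact self-dual form vanishes by Stokes' theorem.
\end{proof}

Write $\Phi = \Theta + \overline{\Theta}$, where $\Theta = \frac{1}{2 \ii} (\Omega + \ii \Phi)$. We call holomorphic coordinates \emph{adapted} if $\Theta = dz^1 \wedge dz^2$. Such coordinates exist near every point.

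\begin{lemma} \label{coords}
In adapted coordinates,
\begin{align} \label{dettorsion}
\det g = q^2, \qquad T_{ik\bl} = \ii \, \Theta_{ik} \, \del_{\bl} p.
\end{align}
Consequently $\brs{\Theta}^2 = 2 q^{-2}$, $\N \Theta = - \del \log q^2 \otimes \Theta$, and $\brs{T}^2 = \frac{1}{2} q^2 \brs{\del \mu}^2$.
\end{lemma}

\begin{proof}
The first identity is $\gw^2 = \gw_{K_2}^2 = q^2 \Phi^2$. The second is $\del \gw + \delb p \wedge \Theta = 0$, the $(2,1)$-part of $d \Psi = 0$. The rest follows from $\Theta_{12} = - \Theta_{21} = 1$ and $\Gamma_{ik}^k = \del_i \log \det g$.
\end{proof}

\section{Nondegenerate generalized K\"ahler-Ricci flow} \label{estsec}

In this section $(g_t, I, J_t)$, $t \in [0,\tau)$, is a solution to GKRF on $M^4$ in the $I$-fixed gauge, with nondegenerate initial data. An index $0$ on $g, \gw, p, q, T, \Gamma, R, \Omega, \Phi, \Psi$ marks the initial value. Norms are taken with $g = g_t$, and $C, C_1, C_2$ denote positive constants depending only on the initial data.

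We use coordinates adapted to the initial structure. Their transition maps have Jacobian $1$, so $\det g$ is a global function and the form $\gamma$ in (\ref{PCF}) is a global $(1,0)$-form. Setting $\alpha = \int_0^t \gamma \, dt$, we have
\begin{align} \label{alpha}
g_{i \bj} - (g_0)_{i \bj} = \del_{\bj} \alpha_i + \del_i \overline{\alpha_j}.
\end{align}

\subsection{A priori estimates using the angle function}

We first check that the coordinates remain adapted. The invariance of $\sigma$ holds in all dimensions \cite{AS, GS}, but on surfaces a cohomological argument suffices.

\begin{lemma} \label{fixed}
The solution remains nondegenerate, and $\Omega$, $\Phi$ and the class $[\Psi]$ are independent of $t$.
\end{lemma}

\begin{proof}
Work on the largest interval $[0,\tau')$ on which the solution is nondegenerate. Holomorphic functions on $M$ are constant, so by Lemma \ref{triple} there are numbers $c(t), c'(t) \in \mathbb{C}$ with
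\begin{align*}
\Omega_t + \ii \Phi_t = c \, (\Omega_0 + \ii \Phi_0), \qquad \Omega_t + \ii \Psi_t = c' \phi_t^* (\Omega_0 + \ii \Psi_0).
\end{align*}
Compare the two resulting expressions for $[\Omega_t]$. Since $[\Omega_0], [\Phi_0], [\Psi_0]$ are independent, $c = c'$ is real, and so $[\Psi_t] = c [\Psi_0]$.

By (\ref{alpha}), the closed real form $\Psi_t - \Psi_0 - \ii \, d (\overline{\alpha} - \alpha)$ has no $(1,1)$-part. It is therefore the real part of a holomorphic $2$-form, that is, a constant combination of $\Omega_0$ and $\Phi_0$. Its class is $(c-1)[\Psi_0]$, which forces $c = 1$. Thus $\Omega$, $\Phi$, $[\Psi]$ and $\sigma$ are constant on $[0,\tau')$, and $\tau' = \tau$ by continuity of $\sigma$.
\end{proof}

\begin{lemma}[cf. \cite{SND}] \label{heat}
One has $\Box \mu = 0$.
\end{lemma}

\begin{proof}
The trace of (\ref{PCF}) is $\Box \log \det g = \brs{T}^2$. As a function of $\mu$, the quantity $\log \det g = \log (1-p^2)$ has first derivative $-p$ and second derivative $- \frac{1}{2} q^2$. By Lemma \ref{coords} the traced equation is therefore
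\begin{align*}
- p \, \Box \mu + \tfrac{1}{2} q^2 \brs{\del \mu}^2 = \tfrac{1}{2} q^2 \brs{\del \mu}^2.
\end{align*}
So $\Box \mu = 0$ on the closure of $\{p \neq 0\}$ in $M \times [0,\tau)$. On the open complement of this set, $\mu$ vanishes identically.
\end{proof}

\begin{prop}[cf. \cite{SND}] \label{angleest}
On $M \times [0,\tau)$,
\begin{gather}
\mu^2 + (1+t) \brs{\del \mu}^2 \leq C, \label{decay} \\
q^{-1} + \brs{T} + \brs{\gamma} \leq C, \qquad \brs{\del_t g} + \brs{\N \gamma} \leq C (1 + \brs{\N \del \mu}), \label{torsionbd} \\
\Box \brs{\del \mu}^2 \leq - \tfrac{1}{2} \brs{\N \del \mu}^2 + C. \label{gradev}
\end{gather}
\end{prop}

\begin{proof}
By Lemma \ref{heat} and (\ref{commute}), $(\Box \del \mu)_i = - g^{k \bl} T_{ik}^m \del_{\bl} \del_m \mu$. In a unitary frame put $N_{\bk m} = \sum_i \overline{T_{ik}^m} \, \del_i \mu$, and regard $N$ as a tensor of the same kind as $\N_{\bk} \del_m \mu$. For $s = \del \mu$ we then have $\IP{\Box s, s} = - \IP{\N \del \mu, N}$ and $\IP{Ps,s} = - \brs{N}^2$. Lemma \ref{bochner} gives
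\begin{align} \label{square}
\Box \brs{\del \mu}^2 = - \brs{\N \del \mu + N}^2 \leq 0.
\end{align}
Since $\Box \mu^2 = - 2 \brs{\del \mu}^2$, the left side of (\ref{decay}) is a subsolution of the heat equation, and the maximum principle proves (\ref{decay}).

The bound on $\mu$ bounds $q^{-1}$. By Lemma \ref{coords}, the tensors $T$, $\Theta$ and $\N \Theta$ are now bounded, and
\begin{align*}
\gamma_i = - \tfrac{1}{2} p \, \del_i \mu - \tfrac{\ii}{2} q^2 g^{k \bl} \Theta_{ik} \del_{\bl} \mu.
\end{align*}
This gives the bounds on $\gamma$ and $\N \gamma$, while $\brs{\del_t g} \leq 2 \brs{\N \gamma}$ by (\ref{PCF}). Finally $N$ is bounded, so (\ref{square}) implies (\ref{gradev}).
\end{proof}

\subsection{The estimate for the potential}

We come to the main step. Recall that $u = g^{i \bj} (g_0)_{i \bj}$, and that $f$ is the solution of the linear equation (\ref{fdef}). Applying (\ref{dettorsion}) at times $0$ and $t$, we find
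\begin{align} \label{key}
u \geq 2 \left( \frac{\det g_0}{\det g} \right)^{1/2} \geq 2 \min_M q_0 > 0, \qquad
\brs{T^0}_g^2 = 2 q^{-2} \brs{\del p_0}_g^2 \leq C u,
\end{align}
where $T^0$ is the initial torsion with all indices down. A general fixed tensor with three lower indices would only satisfy the second bound with $u^3$ on the right. Here the two skew indices contribute just the factor $(\det g)^{-1}$, which is bounded.

\begin{prop} \label{potential}
If $\tau < \infty$, then $f$ is bounded on $M \times [0,\tau)$.
\end{prop}

\begin{proof}
Taking the trace and the torsion of (\ref{alpha}) gives
\begin{align} \label{alphaids}
2 \re \dv \alpha = 2 - u, \qquad \del_{\bl} (\del_i \alpha_k - \del_k \alpha_i) = T_{ik\bl} - T^0_{ik\bl}.
\end{align}
Let $F$ be the complex valued solution of the linear equation $\Box F = - \dv \alpha$ with $F|_{t=0} = 0$, and put $\beta = \del F - \alpha$. Then $f = 2t + 2 \re F$ by (\ref{alphaids}) and uniqueness, and
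\begin{align} \label{Fbeta}
\del_t F = \dv \beta, \qquad \del_t \beta = \del \dv \beta - \gamma.
\end{align}

The second equation of (\ref{Fbeta}), together with (\ref{commute}) and (\ref{alphaids}), says that
\begin{align*}
\Box \beta_i = g^{k \bl} \left( T^0_{ik\bl} - T_{ik\bl} - T_{ik}^m \del_{\bl} \beta_m \right) - \gamma_i.
\end{align*}
Hence $\brs{\Box \beta} \leq C ( \sqrt{u} + \brs{\N \beta})$ by (\ref{torsionbd}) and (\ref{key}). Lemma \ref{bochner} and Young's inequality yield
\begin{align} \label{betaev}
\Box \brs{\beta}^2 \leq - \tfrac{1}{2} \brs{\N \beta}^2 + C_1 \left( \brs{\beta}^2 + u \right).
\end{align}
Differentiating the first equation of (\ref{Fbeta}) in time gives $\Box \del_t F = (\del_t g^{k \bl}) \del_{\bl} \beta_k - \dv \gamma$. By (\ref{torsionbd}),
\begin{align} \label{dtfev}
\Box \del_t f \leq C_2 \left( 1 + \brs{\N \del \mu}^2 + \brs{\N \beta}^2 \right).
\end{align}

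Now set
\begin{align*}
W = \del_t f + 2 C_2 \left( \brs{\del \mu}^2 + e^{C_1 (\tau - t)} \brs{\beta}^2 \right),
\end{align*}
and combine (\ref{gradev}), (\ref{betaev}) and (\ref{dtfev}). The negative gradient terms absorb those in (\ref{dtfev}), and the derivative of the exponential cancels the term $C_1 \brs{\beta}^2$. Since $u$ has a positive lower bound, there is a constant $L > 0$, depending on $\tau$ and the initial data, such that
\begin{align*}
\Box W \leq C + 2 C_1 C_2 e^{C_1 \tau} u \leq L u = L \Box f.
\end{align*}
The maximum principle applied to $W - Lf$ gives
\begin{align*}
\del_t f \leq W \leq C + L f.
\end{align*}
Integrating in time at each point of $M$, we get $f \leq C L^{-1} e^{L \tau}$. Also $f \geq 0$, because $\Box f > 0$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proofsec}

We treat long time existence first and convergence second. Given the bounds on $T$ and $f$, the next lemma is a special case of the extension criterion of Streets and Tian \cite[Theorem 1.3]{STreg}. For completeness we derive it from Lemma \ref{bochner}. The argument is the standard one: Yau's Schwarz lemma \cite{Yau}, followed by Calabi's estimate in the form of \cite{PSS}.

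\begin{lemma} \label{extend}
In the setting of \S \ref{estsec}, if $\tau < \infty$ then the solution $g_t$ of (\ref{PCF}) extends smoothly past $\tau$.
\end{lemma}

\begin{proof}
Constants may now depend on $\tau$. Let $\Upsilon = \Gamma - \Gamma^0$. Equip $\Lambda^{1,0} \otimes T^{1,0}$ with the metric $g$ on the first factor and $g_0$ on the second, and let $D$ be its Chern connection. The identity is a holomorphic section $\iota$, with $\brs{\iota}^2 = u$ and $D \iota = - \Upsilon$. In Lemma \ref{bochner} the first factor contributes a nonpositive term to $P$, and the second contributes $g^{k \bl} R^0_{k \bl} \leq Cu$. Thus
\begin{align} \label{schwarz}
\Box u \leq - \brs{D \iota}^2 + C u^2.
\end{align}
As $\del_k u = \IP{D_k \iota, \iota}$, we have $\brs{\del u}^2 \leq u \brs{D \iota}^2$, and so $\Box \log u \leq C u = C \Box f$. By the maximum principle $u \leq 2 e^{Cf}$. Proposition \ref{potential} and $\det g \leq 1$ now give $C^{-1} g_0 \leq g \leq C g_0$.

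Next we bound $\Upsilon$. We have $\del_t \Upsilon_i = \N_i (Q - S)$ and $R_{i \bl} = R^0_{i \bl} - \N_{\bl} \Upsilon_i$. With the Bianchi identity $\N_i R_{k \bl} = \N_k R_{i \bl} - T_{ik}^m R_{m \bl}$, these give
\begin{align*}
\Box \Upsilon_i = \N_i Q + g^{k \bl} \left( T_{ik}^m R_{m \bl} - \N_k R^0_{i \bl} \right).
\end{align*}
The torsion is bounded, so $\brs{\N Q} \leq C \brs{\N T}$. Moreover $T_{ik}^m$ differs from $\Upsilon_{ik}^m - \Upsilon_{ki}^m$ by a time-independent tensor, and the covariant derivative of any such tensor is bounded by $C(1 + \brs{\Upsilon})$. Therefore $\brs{\Box \Upsilon} \leq C (1 + \brs{\Upsilon} + \brs{\N \Upsilon})$, and Lemma \ref{bochner} gives $\Box \brs{\Upsilon}^2 \leq C (1 + \brs{\Upsilon}^2)$. On the other hand, (\ref{schwarz}) now implies $\Box u \leq C - C^{-1} \brs{\Upsilon}^2$. For a large constant $A$ we obtain $\Box (\brs{\Upsilon}^2 + A u) \leq C$, so $\Upsilon$ is bounded.

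Thus $g$ is bounded in $C^1(M)$. In coordinates, (\ref{PCF}) has the form
\begin{align*}
\del_t g_{i \bj} - g^{k \bl} \del_k \del_{\bl} g_{i \bj} = g^{-1} * g^{-1} * \del g * \delb g,
\end{align*}
so each component solves a uniformly parabolic scalar equation with bounded right side. We apply the interior linear estimates \cite{Lieberman} on $[\tau/2, \tau)$. The H\"older estimate bounds $g$ in a parabolic H\"older space, the $W^{2,r}$ estimate then does the same for its first spatial derivatives, and Schauder estimates bound all higher derivatives. Hence $g_t$ converges smoothly to a pluriclosed metric as $t \to \tau$, and short time existence continues the flow.
\end{proof}

\begin{prop} \label{LTE}
Under the hypotheses of Theorem \ref{main}, GKRF exists on $[0,\infty)$.
\end{prop}

\begin{proof}
Let $\tau$ be the smaller of the maximal existence times of the pluriclosed flows starting from $g_0$ on $(M,I)$ and on $(M,J)$. By \S \ref{flowsec}, GKRF exists on $[0,\tau)$. The hypotheses are symmetric in $I$ and $J$, so if $\tau$ were finite, Lemma \ref{extend} would extend both flows past $\tau$.
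\end{proof}

\begin{prop} \label{conv}
Let $p_{\infty} = \int_M p_0 \Phi^2 / \int_M \Phi^2$ and $q_{\infty} = \sqrt{1 - p_{\infty}^2}$. In the $I$-fixed gauge, as $t \to \infty$,
\begin{align*}
\gw_{K_0} \to q_{\infty} \Omega, \qquad \gw_{K_2} \to - q_{\infty} \Phi, \qquad d \gw_{K_1} \to 0 \qquad \text{in } L^2(g_0).
\end{align*}
Every sequence of times tending to infinity has a subsequence along which $\gw_{K_1}$ converges to a closed positive current.
\end{prop}

\begin{proof}
By Lemma \ref{fixed}, $\Phi$ and $[\Psi_t]$ are fixed. Moreover $\gw_t \wedge \Phi = 0$ and $\Psi_0^2 = \Phi^2$. Hence
\begin{align*}
\int_M p_t \Phi^2 &= \int_M \Psi_t \wedge \Phi = p_{\infty} \int_M \Phi^2, \\
\int_M \gw_t \wedge \gw_0 &= \int_M \Psi_t \wedge \Psi_0 - \int_M p_t p_0 \Phi^2 \leq 2 \int_M \Phi^2.
\end{align*}
The second line bounds $\tr_{g_0} g_t$ in $L^1(g_0)$. By (\ref{decay}),
\begin{align*}
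\int_M \brs{\del p_t}^2_{g_0} \gw_0^2 \leq \sup_M \brs{\del p_t}_{g_t}^2 \int_M (\tr_{g_0} g_t) \, \gw_0^2 \leq \frac{C}{1+t}.
\end{align*}
The mean of $p_t$ with respect to the fixed volume form $\Phi^2$ is $p_{\infty}$, so the Poincar\'e inequality gives $p_t \to p_{\infty}$, and hence $q_t \to q_{\infty}$, in $L^2$. The three limits follow, since by (\ref{forms})
\begin{align*}
\gw_{K_0} = q_t \Omega, \qquad \gw_{K_2} = - q_t \Phi, \qquad d \gw_{K_1} = - d p_t \wedge \Phi.
\end{align*}
Finally, the forms $\gw_{K_1} = \gw_t$ are positive with trace bounded in $L^1(g_0)$, so all their coefficients are bounded in $L^1$. Weak compactness of measures provides the convergent subsequence. Its limit is positive, and it is closed because $d \gw_t \to 0$.
\end{proof}

Since $q_{\infty} \Omega$ and $q_{\infty} \Phi$ are closed, Propositions \ref{LTE} and \ref{conv} prove Theorem \ref{main}.

\begin{thebibliography}{99}

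\bibitem{AFSU} V. Apostolov, X. Fu, J. Streets, Y. Ustinovskiy, \emph{The generalized K\"ahler Calabi-Yau problem}, arXiv:2211.09104.

\bibitem{AGG} V. Apostolov, P. Gauduchon, G. Grantcharov, \emph{Bihermitian structures on complex surfaces}, Proc. London Math. Soc. 79 (1999), 414--428.

\bibitem{AS} V. Apostolov, J. Streets, \emph{The nondegenerate generalized K\"ahler Calabi-Yau problem}, arXiv:1703.08650.

\bibitem{Buchdahl} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999), 287--302.

\bibitem{CZ} S. Chen, F. Zheng, \emph{The verification of the Streets-Tian conjecture}, arXiv:2612.28035.

\bibitem{GHR} S. J. Gates, C. M. Hull, M. Ro\v{c}ek, \emph{Twisted multiplets and new supersymmetric non-linear $\sigma$-models}, Nuclear Phys. B 248 (1984), 157--186.

\bibitem{GS} M. Gibson, J. Streets, \emph{Deformation classes in generalized K\"ahler geometry}, arXiv:2005.03062.

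\bibitem{Gualtieri} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014), 297--331.

\bibitem{Hitchin} N. Hitchin, \emph{Instantons, Poisson structures and generalized K\"ahler geometry}, Comm. Math. Phys. 265 (2006), 131--164.

\bibitem{JS} J. Jordan, J. Streets, \emph{On a Calabi-type estimate for pluriclosed flow}, arXiv:1909.00808.

\bibitem{Lieberman} G. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{PSS} D. H. Phong, N. Sesum, J. Sturm, \emph{Multiplier ideal sheaves and the K\"ahler-Ricci flow}, Comm. Anal. Geom. 15 (2007), 613--632.

\bibitem{Pontecorvo} M. Pontecorvo, \emph{Complex structures on Riemannian four-manifolds}, Math. Ann. 309 (1997), 159--177.

\bibitem{SBI} J. Streets, \emph{Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized K\"ahler manifolds}, arXiv:1502.02584.

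\bibitem{SND} J. Streets, \emph{Generalized K\"ahler-Ricci flow and the classification of nondegenerate generalized K\"ahler surfaces}, arXiv:1601.02981.

\bibitem{SKahler} J. Streets, \emph{Pluriclosed flow on K\"ahler manifolds}, arXiv:2611.11614.

\bibitem{STPCF} J. Streets, G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010), 3101--3133.

\bibitem{STGK} J. Streets, G. Tian, \emph{Generalized K\"ahler geometry and the pluriclosed flow}, Nuclear Phys. B 858 (2012), 366--376.

\bibitem{STreg} J. Streets, G. Tian, \emph{Regularity results for pluriclosed flow}, Geom. Topol. 17 (2013), 2389--2429; arXiv:1008.2794.

\bibitem{Yau} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\end{thebibliography}

\end{document}
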